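\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\cth}{cth}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{f_{\mathrm{left}}}
\newcommand{\fr}{f_{\mathrm{right}}}

\begin{document}

\title[Master function formulae for the six-vertex model]{A short proof of
the master function formulae for the six-vertex model with disorder parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boos and G\"ohmann showed that four functions entering the correlation
functions of the XXZ chain, namely $R$, $G$, $\overline G$ and $\omega$, are
images of one master function under difference operators. We give a short
proof. Cauchy's formula yields a pair of identities for functions of one
spectral parameter, and two substitutions into this pair produce all four
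formulae. The proof is the same for a finite inhomogeneous lattice, for finite
temperature and for the high-temperature series. We also show that the master
function exists exactly when the resolvent $R$ does, and that it is unique.
\end{abstract}

\maketitle

\section{Introduction}

The fermionic basis of \cite{BJMST09} reduces the static correlation functions
of the XXZ chain with disorder parameter $\alpha$ to two transcendental
functions \cite{JMS09}. One of them, $\rho(\z)$, is a quotient of transfer
matrix eigenvalues. The other one, $\omega(\z,\z')$, was characterized through
integral equations in \cite{BG09}. In the notation of \cite{BJMS10} it is
built from the resolvent $R$ of a linear integral operator, or equivalently
from either of two solutions $G$, $\overline G$ of linear integral equations.

In \cite{BG10} Boos and G\"ohmann solved the simplest equation of this type,
the one for the dressed charge, by a difference of quotients of $Q$-functions.
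In \cite{BG12} they extended this to the remaining equations. They defined a
master function $\Phi(\z,\z')$ by its asymptotics and by a cancellation of
singularities, and obtained as their main result
\begin{equation}\label{main}
\begin{aligned}
 R&=-\frac1{2\pi i}\,\D_\z\D_{\z'}\Phi\,, &\qquad
 G&=\D_\z H_{\z'}\Phi\,,\\
 \overline G&=-\frac1{2\pi i}\,H_\z\D_{\z'}\Phi\,, &
 \tfrac14\,\omega&=H_\z H_{\z'}\Phi\,.
\end{aligned}
\end{equation}
Here $\D$ and $H$ are the difference operators \eqref{deltas} and \eqref{H}.
Their proof takes the four formulae one at a time. The formula for $G$ is split
into two contour integrals and the one for $\omega$ into six. These are
evaluated case by case, according to which poles lie inside the contour, and
the operators $H$ appear when the results are added up.

We know of no other proof of \eqref{main}. Adler and Boos \cite{AB26} take the
formula for $\omega$ from \cite{BG12} and apply it at the free fermion point.
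The closest later calculation is due to Boos and Smirnov
\cite[Section~2]{BS23}. Without introducing $\Phi$, they move $\z$ and $\z'$
out of the contour in the definition of $\omega$ and collect the residues. The
kernels they arrive at are images of a Cauchy kernel under $H$.

The point of this note is that each column of \eqref{main} is an instance of
one statement about functions of a single variable. We first apply $\D_{\z'}$
or $H_{\z'}$ to $\Phi$ and regard the result as a function of $\z$. In the
second case the pole at $\z=\z'$, which causes the case distinctions in
\cite{BG12}, cancels before anything is integrated. A single use of Cauchy's
formula then suffices, and there are no residue terms to be recombined. Two
ingredients are borrowed. The evaluation of the Cauchy integral, including its
contributions from $0$ and $\infty$, goes back to \cite{BG10} and also
underlies \cite{BG12}. The cancellation condition is used with cleared
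denominator, as in \cite[(41)]{AB26}.

Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:one} contains
the statement in one variable. In Section~\ref{sec:master} we define $\Phi$ and
state the formula for $R$. The other three formulae follow in
Section~\ref{sec:omega}. Appendices~\ref{app:R} and~\ref{app:omega} carry out
the two substitutions and complete the proof of \eqref{main}. The last two
appendices are not needed for that proof. They establish the existence and
uniqueness of $\Phi$ and of its high-temperature expansion.

\section{Basic functions and integral equations}\label{sec:basic}

\subsection{Contour and measure}
Let $q=e^{\pi i\nu}$. Functions of $\z$ are understood as functions of
$\lambda=\log\z$, so that $q^{\pm1}\z$ stands for $\lambda\pm\pi i\nu$.
Statements about the position of $\z$ always refer to the point $\z^2$.

The model enters through the ratio $\rho(\z)=T(\z,\kappa')/T(\z,\kappa)$ of
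transfer matrix eigenvalues and the auxiliary function
$\fa(\z)=\fa(\z,\kappa)$. Both are functions of $\z^2$. The parameters
$\kappa$, $\kappa'$, $\alpha$ are independent and will be suppressed. We set
\[
 w=\frac1{\rho\,(1+\fa)}\,,\qquad
 (f\star g)(\z,\z')=\int_\gamma\frac{\rd\eta^2}{\eta^2}\,
 w(\eta)\,f(\z,\eta)\,g(\eta,\z')\,.
\]
The contour $\gamma$ is the clockwise boundary of a set $D$ in the
$\eta^2$-plane. We allow $D$ to be any finite union of bounded, piecewise
smooth Jordan domains whose closures are disjoint and avoid $0$. Only the
following two properties will be used.
\begin{enumerate}
\item[(C1)] If $\z\in\overline D$, then $q\z$ and $q^{-1}\z$ lie outside
$\gamma$.
\item[(C2)] The functions $\rho$ and $w$ are holomorphic on
$\overline D\setminus S$, where $S\subset D$ is a compact set with connected
complement.
\end{enumerate}
They express the usual choice of $\gamma$, which encloses the Bethe roots and
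excludes the zeros of the eigenvalues $T$ and the poles of the kernel $K$ below
\cite{BJMS10,BG12}. For a finite Matsubara lattice with arbitrary
inhomogeneities, $S$ is the set of Bethe roots. In the temperature case it also
contains their accumulation point $\z^2=1$.

\subsection{Difference operators and kernels}
We need the operators
\begin{equation}\label{deltas}
 \D f(\z)=f(q\z)-f(q^{-1}\z)\,,\qquad
 \delta^-f(\z)=f(q\z)-\rho(\z)f(\z)
\end{equation}
and
\[
 Hf(\z)=\frac{\fa(\z)f(q\z)+f(q^{-1}\z)}{1+\fa(\z)}-\rho(\z)f(\z)\,.
\]
The latter will be used in the form
\begin{equation}\label{H}
 H=\delta^--\rho\,w\,\D\,.
\end{equation}
A subscript indicates the variable acted on. Operators acting on different
variables commute.

All kernels derive from
\[
 \psi(\z,\z')=\Bigl(\frac{\z}{\z'}\Bigr)^{\alpha}
 \frac{\z^2+\z'^2}{2(\z^2-\z'^2)}
\]
and from $\chi=\D_\z^{-1}\psi$. The function $\chi$ is meromorphic in
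$\log(\z/\z')$ and is given explicitly in \cite[(2.10)]{BJMS10}. We only use
the relations
\begin{equation}\label{chi}
 \D_\z\chi=\psi=-\D_{\z'}\chi\,.
\end{equation}
Put
\[
 K=\frac{\D_\z\psi}{2\pi i}\,,\qquad
 \fl=\frac{\delta^-_\z\psi}{2\pi i}\,,\qquad
 \fr=\delta^-_{\z'}\psi\,,\qquad
 \omega_0=\delta^-_\z\delta^-_{\z'}\chi\,.
\]
By (C1), $K$ is holomorphic on $\overline D\times\overline D$. Every kernel
that we convolve is $(\z/\z')^\alpha$ times a function of $\z^2$ and $\z'^2$,
so all integrands are single-valued.

\subsection{Functions $R$, $G$, $\overline G$ and $\omega$}
The resolvent is the continuous solution on $\overline D\times\overline D$ of
\begin{equation}\label{eqR}
 R=K+R\star K\,.
\end{equation}
It solves linear integral equations in the standard way. If $g$ and $g_0$ are
continuous on $\gamma$, then
\begin{equation}\label{solve}
 g=g_0+K\star g\qquad\Longrightarrow\qquad g=g_0+R\star g_0\,.
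\end{equation}
Indeed, convolving the first equation with $R$ gives
$R\star g=R\star g_0+(R-K)\star g$, that is, $K\star g=R\star g_0$.

The remaining three functions are
\begin{equation}\label{defs}
 G=\fr+R\star\fr\,,\qquad
 \overline G=\fl+\fl\star R\,,\qquad
 \tfrac14\,\omega=\omega_0+\fl\star G\,.
\end{equation}
As in \cite{BG12}, the external arguments $\z$, $\z'$ lie inside $\gamma$.
Elsewhere these functions are defined by analytic continuation.

\section{Cauchy's formula for functions of one spectral parameter}
\label{sec:one}

We call $v(\z)$ \emph{regular} if $\z^{-\alpha}v$ extends to a holomorphic
function of $\z^2$ on $\overline D$. We call $u(\z)$ \emph{exterior} if
$\z^{-\alpha}u$ is a holomorphic function of $\z^2$ on and outside $\gamma$,
including $0$ and $\infty$, and takes opposite values at these two points. For
example, $\psi(\,\cdot\,,\z')$ is exterior if $\z'$ lies inside $\gamma$.

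For $u$ exterior and $v$ regular, Cauchy's formula reads
\begin{equation}\label{cauchy}
 \frac1{2\pi i}\int_\gamma\frac{\rd\eta^2}{\eta^2}\,\psi(\z,\eta)
 \bigl(v(\eta)-u(\eta)\bigr)=
 \begin{cases}
 u(\z)&\text{for $\z$ outside $\gamma$,}\\
 v(\z)&\text{for $\z$ inside $\gamma$.}
 \end{cases}
\end{equation}
To check it, evaluate the term with $v$ by the residues inside $\gamma$ and the
term with $u$ by those outside. The residues of
$\psi(\z,\eta)u(\eta)\,\rd\eta^2/\eta^2$ at $0$ and $\infty$ are
$\frac12\z^\alpha$ times the values of $\eta^{-\alpha}u$ there, so they cancel.
Only the pole $\eta^2=\z^2$ remains, where $\psi(\z,\eta)\,\rd\eta^2/\eta^2$
has residue $-1$.

\begin{lem}\label{lem:one}
Let $F=F_0+u$, where $F_0$ and $u$ are meromorphic off $S$. Suppose that $u$ is
exterior and that $v=u+w\,\D F$ is regular. Then
\begin{align}
 \D F&=\D F_0+K\star\D F &&\text{on }\overline D\,,\label{oneD}\\
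 HF&=\delta^-F_0+\fl\star\D F &&\text{on }D\setminus S\,.\label{oneH}
\end{align}
\end{lem}

\begin{proof}
Let $C=\frac1{2\pi i}\,\psi\star\D F$. Since $w\,\D F=v-u$, formula
\eqref{cauchy} says that
\begin{equation}\label{C}
 C=u\ \text{ outside }\gamma\,,\qquad C=v\ \text{ inside }\gamma\,.
\end{equation}
The points $q^{\pm1}\z$ are outside by (C1). Hence, using \eqref{H},
\begin{align*}
 \D F-\D F_0&=u(q\z)-u(q^{-1}\z)=\D C=K\star\D F\,,\\
 HF-\delta^-F_0&=u(q\z)-\rho(\z)v(\z)=\delta^-C=\fl\star\D F\,.\qedhere
\end{align*}
\end{proof}

For $F_0=\z^\alpha$, equation \eqref{oneD} is the dressed charge equation of
\cite{BG10,BG12} with $\alpha$ replaced by $-\alpha$. We shall profit from
leaving $F_0$ free and from having \eqref{oneH} alongside it.

\section{The master function and the resolvent}\label{sec:master}

A \emph{master function} is a function $\Phi=\Phi'+\chi$ with the following two
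properties.
\begin{enumerate}
\item[(M1)] $(\z'/\z)^\alpha\,\Phi'(\z,\z')$ is holomorphic in $(\z^2,\z'^2)$
on $(\widehat{\mathbb C}\setminus S)^2$ and takes opposite values at $\z^2=0$
and $\z^2=\infty$.
\item[(M2)] For every $\z'\notin S$ the function
\[
 V(\z,\z')=\Phi'(\z,\z')+w(\z)\,\D_\z\Phi(\z,\z')
\]
continues holomorphically in $\z$ across $S$.
\end{enumerate}

This covers the definition in \cite[Section~4]{BG12}. Condition (M1) records
the analytic and asymptotic behaviour of the ansatz made there, which in the
temperature case is
\begin{equation}\label{ansatz}
 \Phi'(\z,\z')=\frac12\Bigl(\frac\z{\z'}\Bigr)^\alpha
 \sum_{j,j'\ge0}c_{j,j'}\cth^{(j)}(\lambda)\cth^{(j')}(\lambda')\,.
\end{equation}
The cancellation condition is written there as $w=-\Phi'/\D_\z\Phi+r$, with $r$
holomorphic inside $\gamma$. It gives $V=r\,\D_\z\Phi$. This implies (M2),
because $\D_\z\Phi=\D_\z\Phi'+\psi$ is holomorphic near $S$. The analogous
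condition in $\z'$, which is also imposed in \cite{BG12}, will not be needed.

By (M1), $\Phi'$ is exterior as a function of $\z$. By (M2), the only possible
singularity of $V=\Phi'+w\,\D_\z\Phi'+w\,\psi$ in $\overline D$ is the simple
pole of the last term at $\z=\z'$. Thus, as functions of $\z$,
\begin{equation}\label{reg}
\begin{aligned}
 &V &&\text{is regular for $\z'$ outside $\gamma$}\,,\\
 &V-w(\z')\,\psi &&\text{is regular for $\z'\in D\setminus S$}\,.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:R}
If $\Phi$ is a master function, then for $\z,\z'\in\overline D$
\[
 R=-\frac1{2\pi i}\,\D_\z\D_{\z'}\Phi\,.
\]
\end{lem}

We prove this in Appendix~\ref{app:R}. In \cite{BG12} the master function is
constructed as a high-temperature series. The next lemma, proved in
Appendix~\ref{app:exist}, provides it in general.

\begin{lem}\label{lem:exist}
A master function exists if and only if \eqref{eqR} has a solution. It is then
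unique, and for $\z$, $\z'$ outside $\gamma$
\begin{equation}\label{explicit}
 \Phi'=\frac1{2\pi i}\bigl(\psi\star\psi+\psi\star R\star\psi\bigr)\,.
\end{equation}
Moreover, it is enough to require \textup{(M2)} for $\z'$ outside $\gamma$.
\end{lem}

\section{The functions $G$, $\overline G$ and $\omega$ in terms of the master
function}\label{sec:omega}

\begin{lem}\label{lem:omega}
If $\Phi$ is a master function, then for $\z,\z'\in D\setminus S$ we have the
identities of meromorphic functions
\[
 \overline G=-\frac1{2\pi i}\,H_\z\D_{\z'}\Phi\,,\qquad
 G=\D_\z H_{\z'}\Phi\,,\qquad
 \tfrac14\,\omega=H_\z H_{\z'}\Phi\,.
\]
\end{lem}

The proof is in Appendix~\ref{app:omega}. Lemmas~\ref{lem:R} and
\ref{lem:omega} together give \eqref{main}, which extends to other values of
the spectral parameters by analytic continuation.

We close with the range of validity. Since only (C1) and (C2) are assumed, the
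formulae hold for the finite inhomogeneous lattice and in the temperature case
alike, with independent $\kappa$, $\kappa'$, $\alpha$. They also hold order by
order in the inverse temperature, as explained in Appendix~\ref{app:HT}.

They are inherited by scaling limits as well. A common rescaling of $\z$ and
$\z'$ preserves $\chi$, $\D$ and the form \eqref{H} of $H$. Each right hand
side in \eqref{main} is a polynomial in finitely many values of $\Phi$, $\rho$
and $w$. So wherever these values converge, the left hand sides converge too,
and \eqref{main} holds for the limits. The existence of the scaling limit
itself is a separate question, treated neither here nor in \cite{BG12}.

Finally, for scaling limits \cite{BS23,AB26} prefer the kernel
$(\z/\z')^\alpha\z'^2/(\z^2-\z'^2)$ to $\psi$. Our proof of \eqref{main}
applies to it word for word, once `opposite values at $0$ and $\infty$' is
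replaced by `value zero at $\infty$' in (M1) and in the definition of exterior
functions. In \eqref{cauchy} the residues at $0$ and $\infty$ then vanish
separately.

\appendix

\section{Proof of Lemma \ref{lem:R}}\label{app:R}

Fix $\z'\in\overline D$ and take
\[
 F=-\frac1{2\pi i}\,\D_{\z'}\Phi\,,\qquad F_0=\frac{\psi}{2\pi i}\,.
\]
By \eqref{chi}, the functions $u$ and $v$ of Lemma~\ref{lem:one} are
$u=-\frac1{2\pi i}\D_{\z'}\Phi'$ and $v=-\frac1{2\pi i}\D_{\z'}V$. The points
$q^{\pm1}\z'$ lie outside $\gamma$, so $u$ is exterior by (M1) and $v$ is
regular by \eqref{reg}. Equations \eqref{oneD} and \eqref{oneH} become
\begin{equation}\label{first}
 \D_\z F=K+K\star\D_\z F\,,\qquad H_\z F=\fl+\fl\star\D_\z F\,.
\end{equation}
By \eqref{solve} the first of them gives $\D_\z F=K+R\star K=R$. \qed

\section{Proof of Lemma \ref{lem:omega}}\label{app:omega}

With $\D_\z F=R$, the second equation in \eqref{first} is the formula for
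$\overline G$.

Now fix $\z'\in D\setminus S$ and take
\[
 F=H_{\z'}\Phi\,,\qquad F_0=\delta^-_{\z'}\chi\,.
\]
By \eqref{H} and \eqref{chi},
\[
 u=F-F_0=H_{\z'}\Phi'+\rho(\z')w(\z')\,\psi\,.
\]
This is exterior by (M1) and because $\z'$ lies inside $\gamma$. Furthermore,
\begin{align*}
 v&=H_{\z'}V+\rho(\z')w(\z')\,\psi\\
  &=V(\z,q\z')-\rho(\z')w(\z')\,\D_{\z'}V-\rho(\z')\bigl(V-w(\z')\,\psi\bigr)\,,
\end{align*}
and each of the three terms is regular by \eqref{reg}. Since $\D_\z F_0=\fr$
and $\delta^-_\z F_0=\omega_0$, Lemma~\ref{lem:one} gives
\[
 \D_\z F=\fr+K\star\D_\z F\,,\qquad H_\z F=\omega_0+\fl\star\D_\z F\,.
\]
By \eqref{solve} and \eqref{defs} the first equation implies $\D_\z F=G$. The
second then reads $H_\z F=\frac14\omega$. \qed

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}

(i) Suppose that $R$ solves \eqref{eqR}. By \eqref{solve} the map
$g\mapsto g-K\star g$ is injective on continuous functions on $\gamma$. By the
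Fredholm alternative it is bijective. Hence the equation $X=K+K\star X$ has a
solution, and $X=R$ by \eqref{solve}. The same argument with all convolutions
reversed shows that any solution $X$ of this equation solves \eqref{eqR}. The
first equation in \eqref{first}, which was derived without using $R$, produces
such an $X$ from any master function. So $R$ exists if $\Phi$ does. We also see
that $R=K+K\star K+K\star R\star K$ is holomorphic on
$\overline D\times\overline D$.

(ii) Let $\Phi$ be a master function and let $\z'$ lie outside $\gamma$.
Lemma~\ref{lem:one} applies with $F=\Phi$, $F_0=\chi$, $u=\Phi'$ and $v=V$.
From \eqref{oneD} and \eqref{solve} we get $\D_\z\Phi=\psi+R\star\psi$, and
\eqref{C} then yields \eqref{explicit}. As the complement of $S$ is connected,
this determines $\Phi$.

(iii) Conversely, let $R$ exist. For $\z,\z'\notin S$ define $\Phi'$ by
\eqref{explicit}, with $\gamma$ replaced by a clockwise cycle
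$\gamma_0\subset D\setminus S$ that encloses $S$ but neither $\z$ nor $\z'$.
The result does not depend on $\gamma_0$, by Cauchy's theorem, and it inherits
(M1) from $\psi$.

Fix $\z'$ and put $g=\psi+R\star\psi$, again with $\gamma_0$. This function is
holomorphic in $\z\in\overline D$ except at $\z'$. The relation $R=K+K\star R$
also holds with $\gamma_0$, so $\D_\z\Phi=\psi+K\star g=g$ on $\overline D$.
Now fix a clockwise cycle $\gamma_1\subset D\setminus S$ that encloses $S$ but
not $\z'$. If $\z\notin S$ lies inside $\gamma_1$, then shrinking $\gamma_1$ to
$\gamma_0$ picks up the pole at $\eta=\z$:
\[
 \frac1{2\pi i}\int_{\gamma_1}\frac{\rd\eta^2}{\eta^2}\,
 w(\eta)\psi(\z,\eta)g(\eta)=\Phi'(\z,\z')+w(\z)g(\z)=V(\z,\z')\,.
\]
The left hand side is holomorphic everywhere inside $\gamma_1$, which proves
(M2). The same computation in the second variable shows that
$\Phi'+w(\z')\D_{\z'}\Phi$ continues holomorphically in $\z'$ across $S$.

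(iv) Steps (i) and (ii) use (M2) only for $\z'$ outside $\gamma$. A function
satisfying (M1) and this weaker condition therefore coincides with the master
function constructed in (iii). \qed

\section{High-temperature expansion of the master function}\label{app:HT}

In \cite{BG12} the temperature case is handled by formal power series in the
inverse temperature $\beta$. In that setting $\log\fa+2\pi i\nu\kappa$ is a
series without constant term. Its only singularity in $\overline D$ is the
simple pole at $\z^2=1$ of the driving term of the non-linear integral
equation, and this term is linear in $\beta$. The series for $\rho$ has
coefficients holomorphic on $\overline D$ and constant term
$(q^{\kappa'}+q^{-\kappa'})/(q^\kappa+q^{-\kappa})$. For $w$ to be defined one
needs $q^{2\kappa},q^{2\kappa'}\ne-1$. Then
\[
 w=\sum_{k\ge0}\beta^kw_k\,,
\]
where $w_k$ is holomorphic on $\overline D$ except for a pole of order at most
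$k$ at $\z^2=1$.

Take $S=\{1\}$, and understand `regular', `exterior', (M1) and (M2)
coefficientwise. The proofs of Lemmas~\ref{lem:one}, \ref{lem:R} and
\ref{lem:omega} consist of sums, products and Cauchy's formula, so they remain
valid for formal series. The same is true of Appendix~\ref{app:exist}, except
for the Fredholm alternative, which is no longer needed. Indeed, $w_0$ is
holomorphic on $\overline D$, so the $n$-fold product $K^{\star n}$ is
$O(\beta^{n-1})$. Hence $R=\sum_{n\ge1}K^{\star n}$ is well defined and solves
both $R=K+R\star K$ and $R=K+K\star R$.

It follows that there is exactly one formal master function and that it
satisfies \eqref{main}. It is given by
\begin{equation}\label{series}
 2\pi i\,\Phi'=\psi\star\psi+\psi\star K\star\psi
 +\psi\star K\star K\star\psi+\cdots\,,
\end{equation}
where each integration runs over a small clockwise circle around $\eta^2=1$.

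It remains to see that this series has the form prescribed in \cite{BG12}. We
have $\psi=\frac12(\z/\z')^\alpha\cth(\lambda-\lambda')$, and the powers
$\eta^{\pm\alpha}$ cancel in \eqref{series}. An integration against $w_0$ gives
zero, and one against $w_k$ with $k\ge1$ takes at most $k-1$ derivatives of the
neighbouring kernels. Thus \eqref{series} is of the form \eqref{ansatz} with
\[
 c_{j,j'}=\sum_{k>j+j'}\beta^kc_{k|j,j'}\,.
\]
For example, only $\psi\star\psi$ contributes when $j+j'=k-1$. It gives
$c_{k|j,j'}=(-1)^{k-1}W_k/(j!\,j'!)$, where $W_k$ is the coefficient of
$\lambda^{-k}$ in $w_k$. In particular $c_{3|1,1}=2c_{3|0,2}$ and
$c_{4|1,2}=c_{4|2,1}=3c_{4|0,3}$, in agreement with the coefficients listed in
\cite[Appendix~E]{BG12}.

\end{document}
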